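# Uniform approximation by expanding Markov maps at the critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Liao computed the size of the set of points uniformly approximated at speed $N^{-\kappa}$ by a Gibbs-typical orbit of an expanding Markov map, except at the critical values of $\kappa$. We settle all the critical cases. At the right endpoint of the multifractal spectrum their formula remains true. At the left endpoint it fails whenever the spectrum is positive there, and we determine the correct dimension. For the absolutely continuous measure the answer is the root of an explicit equation; for the doubling map at speed $1/N$ it is $0.7748\ldots$. The same proof gives the exact dimension in the critical uniform random covering problem of Koivusalo, Liao and Persson.

## 1. Introduction

Let $T$ be an expanding Markov map of $[0,1]$ with a finite partition into $Q$ intervals. Thus $T$ is monotone and $C^2$ up to the boundary on each interval, maps it onto a union of partition intervals, and has a uniformly expanding iterate. We assume that the transition matrix is primitive. This is implicit in [HL], which uses exponential mixing.

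Let $\phi$ be Hölder on each partition interval, with pressure zero, and let $\mu$ be its invariant Gibbs measure. For an invariant measure $\nu$ on the coding space, let $h(\nu)$ be its entropy, and put
$$\chi(\nu)=\int\log|T'|\,d\nu,\qquad \alpha(\nu)=-\frac{1}{\chi(\nu)}\int\phi\,d\nu .$$
Let $\alpha_-$ and $\alpha_+$ be the extreme values of $\alpha(\nu)$, and let $\alpha_{\max}$ be its value at the absolutely continuous invariant measure. Let $D(s)$ be the Hausdorff dimension of the set where $\mu$ has local dimension $s$.

We consider two random sequences $(\xi_n)_{n\ge1}$. In the *orbit model*, $\xi_n=T^nx$ and $x$ has law $\mu$. In the *independent model*, the $\xi_n$ are independent with law $\mu$. For $\kappa,c>0$ put
$$\mathcal U^\kappa_c=\Big\{y\in[0,1]:\ \min_{n\le N}|\xi_n-y|<cN^{-\kappa}\text{ for all large }N\Big\},\qquad \mathcal B^\kappa_c=[0,1]\setminus\mathcal U^\kappa_c .$$

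### Previous results

He and Liao [HL, Theorem 1.2] proved that in the orbit model, almost surely:

* $\mathcal U_1^\kappa=[0,1]$ if $1/\kappa>\alpha_+$, and $\mathcal U_1^\kappa\ne[0,1]$ if $1/\kappa<\alpha_+$.
* $\mathcal U_1^\kappa$ has Lebesgue measure $1$ if $1/\kappa>\alpha_{\max}$, and $0$ if $1/\kappa<\alpha_{\max}$.
* $\dim_H\mathcal U_1^\kappa=D(1/\kappa)$ if $1/\kappa\le\alpha_{\max}$ and $1/\kappa\ne\alpha_-$.
* $\dim_H\mathcal B_1^\kappa=D(1/\kappa)$ if $1/\kappa\ge\alpha_{\max}$ and $1/\kappa\ne\alpha_+$.

They note that the excluded dimensions vanish if $D(\alpha_\pm)=0$, and that their methods do not work otherwise. In particular, $\dim_H\mathcal U^1_1$ was left open for the doubling map with Lebesgue measure. They deduce from [HKKP] that this set is null.

For independent uniform points, Koivusalo, Liao and Persson [KLP] gave non-matching bounds for $\dim_H\mathcal U^1_c$. At $c=1$ these place it between $0.2177$ and $1$. Their Question 3 asks for better estimates, and whether the dimension is ever strictly between $0$ and $1$. Hu, Li and Wang [HLW] proved zero-one laws and bounds in terms of local dimensions for independent points in metric spaces, and also studied a critical case on tori. To my knowledge, no exact value at an endpoint with $D(\alpha_\pm)>0$ was known.

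### New results

For $a>0$, let $\theta(a)$ be the unique solution in $(0,1)$ of
$$\theta\sum_{j\ge1}\frac{a^j}{j!\,(j-\theta)}=1. \tag{1.1}$$
The function $\theta$ is continuous and decreasing, with $\theta(0+)=1$ and $\theta(\infty)=0$.

Take a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $e^u\,du\,d\zeta$. Given a nonincreasing function $m:\mathbb R\to(0,\infty)$, say that a point $(u,\zeta)$ *covers* the time $t$ if $u\le t$ and $\zeta<m(t)$. Let $q_m(s,t)$ be the probability that every time in $[s,t]$ is covered. Write $q_y=q_{m_y}$, where
$$m_y(t)=\mu\big(B(y,r(t))\big),\qquad r(t)=ce^{-\kappa t}.$$

**Theorem A.** Let $\alpha=\alpha_-$, $\kappa=1/\alpha$ and $c>0$.

1. The limit
$$d(c)=1+\alpha\lim_{t\to\infty}\frac1t\log\int_0^1q_y(0,t)\,dy$$
exists, and it is the zero of the pressure function (6.1). In both models, almost surely, the Hausdorff and packing dimensions satisfy
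$$\dim_H\mathcal U_c^\kappa=\dim_P\mathcal U_c^\kappa=d(c).$$
2. The function $d$ is continuous and nondecreasing. There are $A_1,A_2>0$, depending only on $T$ and $\phi$, such that
$$\big(D(\alpha)-\alpha\,\theta(A_1c^\alpha)\big)_+\le d(c)\le\big(D(\alpha)-\alpha\,\theta(A_2c^\alpha)\big)_+ .$$
In particular $d(c)\to D(\alpha_-)$ as $c\to\infty$, but $d(c)<D(\alpha_-)$ for every $c$ if $D(\alpha_-)>0$.
3. If $\mu$ is not absolutely continuous, then $d(c)=0$ for all small $c$.

**Theorem B.** If $\mu$ is the absolutely continuous invariant measure, with density $\rho$, then in both models, almost surely,
$$\dim_H\mathcal U^1_c=\dim_P\mathcal U^1_c=1-\theta(2c\|\rho\|_\infty)\in(0,1).$$

For the doubling map, and for independent uniform points, the dimension is therefore $1-\theta(2c)$. At $c=1$ it is $0.7748\ldots$. This answers Question 3 of [KLP], since passing from the interval to the circle affects only the endpoints.

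**Theorem C.** In the orbit model, for every $c>0$, the following hold almost surely.

1. If $1/\kappa=\alpha_{\max}$, then $\mathcal U^\kappa_c$ is Lebesgue null.
2. If $1/\kappa=\alpha_+$, then $\dim_H\mathcal B_c^\kappa=D(\alpha_+)$ and $\mathcal B_c^\kappa$ is residual. In particular $\mathcal U_c^\kappa\ne[0,1]$.

With $c=1$, Theorems A and C decide every case omitted from [HL, Theorem 1.2].

The Poisson model is a covering of the line by random intervals, as in Shepp [S]. The lower bound refines the second moment method of [K] and [KLP]. To match it with the upper bound we use a subadditive pressure and a sub-action from ergodic optimization (see [J]).

## 2. Preliminaries

Let $(\Sigma,\sigma)$ be the coding subshift and $\pi:\Sigma\to[0,1]$ the coding map. All words and concatenations are assumed admissible. Write $z|n$ for the first $n$ letters of $z$, $I_w$ for the closed cylinder interval of a word $w$, and $g_w$ for its inverse branch. The empty word has $I_\emptyset=[0,1]$. Birkhoff sums are denoted $S_n$.

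Constants $C$ may change from line to line. They may depend on $T$ and $\phi$, and locally uniformly on $c$.

Regard $\ell=\log|T'|$ and $\varphi=\phi+\log f-\log f\circ T$ as functions on $\Sigma$, where $f$ is the positive eigenfunction of the transfer operator of $\phi$. We use the following standard facts (see [B]), valid for some $\beta\in(0,1)$.

**(G1)** $|I_{z|n}|\asymp e^{-S_n\ell(z)}$ and $\mu(I_{z|n})\asymp e^{S_n\varphi(z)}$. Both are at most $C\beta^n$.

**(G2)** For $E\subset I_i$ with $wi$ admissible, $\mu(g_wE)=\int_EJ_w\,d\mu$, where $J_w(\pi z)=e^{S_{|w|}\varphi(wz)}$. The functions $\log J_w$ and $\log|g_w'|$ are Hölder on $I_i$, uniformly in $w$.

**(G3)** If $E$ is a union of cylinders of depth $n$, $E'$ is Borel and $k\ge0$, then
$$|\mu(E\cap T^{-n-k}E')-\mu(E)\mu(E')|\le C\beta^k\mu(E)\mu(E').$$

**(G4)** Every invariant $\nu$ satisfies $h(\nu)+\int\varphi\,d\nu\le0$, with equality only for $\nu=\mu$.

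Suppose random variables depend on successive blocks of digits of $x$, separated by long gaps $k_1,k_2,\dots$. By (G3), their joint law lies between $\prod(1-C\beta^{k_i})$ and $\prod(1+C\beta^{k_i})$ times the product of their laws. In the independent model, exact independence replaces this fact.

We write $\xi_n^{(K)}$ for the midpoint of the depth-$K$ cylinder containing $\xi_n$.

Let $\Delta(z)$ be the distance from $\pi z$ to the endpoints of the partition intervals. Bounded distortion gives
$$B\big(\pi(wz),\,C^{-1}\Delta(z)|I_w|\big)\subset I_w. \tag{2.1}$$

**Lemma 2.1.** Let $\nu$ be ergodic and non-atomic. For $\nu$-a.e. $z$ there are integers $k'=k-o(k)$ such that, for all large $k$, all $w$ and all $y\in I_{w(z|k)}$,
$$B\big(y,c|I_{w(z|k)}|\big)\subset I_{w(z|k')}.$$

*Proof.* We have $\Delta>0$ a.e. Branches map endpoints to endpoints, so $\Delta\circ\sigma\le C\Delta$. Birkhoff's theorem applies to $\log\Delta\circ\sigma-\log\Delta$, which is bounded above, so $n^{-1}\log\Delta(\sigma^nz)$ converges a.e. By recurrence the limit is $0$. By (2.1), the inclusion holds as soon as $C\beta^{k-k'}\le\Delta(\sigma^{k'}z)$. For every $\epsilon>0$ this is eventually true with $k'=\lfloor(1-\epsilon)k\rfloor$. ∎

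The next fact is well known. We include its short derivation.

**Lemma 2.2.** We have $D(\alpha_\pm)=\max\{h(\nu)/\chi(\nu):\nu\text{ ergodic},\ \alpha(\nu)=\alpha_\pm\}$. If $\alpha_-<\alpha_+$, this is also the limit of $D(s)$ as $s\to\alpha_\pm$ within $(\alpha_-,\alpha_+)$.

*Proof.* An ergodic $\nu$ of positive entropy projects to a measure of dimension $h(\nu)/\chi(\nu)$. By Lemma 2.1, $\mu$ has local dimension $\alpha(\nu)$ at $\nu$-typical points. This gives "$\ge$". If $\alpha_-=\alpha_+$, the absolutely continuous measure shows that both sides equal $1$.

Otherwise we use two facts from [HL, §3]. First, $D$ is monotone on each side of $\alpha_{\max}$, endpoints included. Second, each interior value $D(s)$ equals $h(\nu_s)/\chi(\nu_s)$ for an invariant $\nu_s$ with $\alpha(\nu_s)=s$. Take a weak limit of $\nu_s$ as $s\to\alpha_\pm$. Upper semicontinuity of entropy and the ergodic decomposition give an ergodic $\nu$ with $\alpha(\nu)=\alpha_\pm$ and $h(\nu)/\chi(\nu)\ge\lim D(s)\ge D(\alpha_\pm)$. ∎

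**Lemma 2.3.** Fix $M$, let $N$ be large, and put $K=\lceil\log^2N\rceil$. Suppose that $N\mu(B)\le M$, and that each of $B_1,\dots,B_N\subset B$ is a union of at most two intervals. Then
$$-\frac{C_M}K\le\mathbb P(\xi_n\notin B_n\ \forall n\le N)-e^{-\sum\mu(B_n)}\le\frac{C_M}K+N\sum_{k=1}^{K^2}\mathbb P(\xi_1\in B,\ \xi_{1+k}\in B).$$

*Proof.* Split the times into windows of length $K^2$ alternating with gaps of length $2K$; the last piece may be shorter. Discarding the gaps changes the probability and the exponential by $O(1/K)$. Replacing each $B_n$ by the union $B_n'$ of the depth-$K$ cylinders inside it changes them by $O(N\beta^K)$. By (G3), the windows may now be treated as independent, with error $O(N\beta^K)$.

For a window $W$ put $\lambda_W=\sum_{n\in W}\mu(B'_n)\le MK^2/N$. By Bonferroni's inequalities, the probability of no hit in $W$ lies between $1-\lambda_W$ and
$$1-\lambda_W+\sum_{n<n'\text{ in }W}\mathbb P(\xi_n\in B,\ \xi_{n'}\in B).$$
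Finally, $\prod_W(1-\lambda_W)=e^{-\sum\lambda_W}+O(K^2/N)$. ∎

**From here to the end of Section 6, $\alpha=\alpha_-$ and $\kappa=1/\alpha$.** Write $\mathcal U_c=\mathcal U_c^\kappa$, and put
$$\psi=\varphi+\alpha\ell,\qquad a_y(t)=e^tm_y(t),\qquad \tau(w)=-\alpha\log|I_w|.$$
Thus $r(\tau(w))=c|I_w|$, and appending a letter to $w$ increases $\tau(w)$ by an amount in $[0,C]$. Also $a_y(t')\le e^{t'-t}a_y(t)$ for $t\le t'$.

Every invariant measure gives $\psi$ a nonpositive integral. Closing a word into a periodic orbit therefore shows that $S_n\psi\le C$. By (G1),
$$\mu(I_w)\asymp|I_w|^\alpha e^{S_{|w|}\psi(wz)}\le C|I_w|^\alpha. \tag{2.2}$$
A ball of radius $r\le1$ is covered by boundedly many cylinders of length comparable to $r$, and it contains one such cylinder through its centre. Hence $\mu(B(y,r))\le A_2r^\alpha$ for some $A_2$, and
$$a_y(t)\le A_2c^\alpha,\qquad a_y(\tau(w))\ge C^{-1}e^{S_{|w|}\psi(wz)}\quad(y\in I_w). \tag{2.3}$$

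Define the sub-action
$$V(z)=\sup_wS_{|w|}\psi(wz),$$
where the empty word is allowed. Then $0\le V\le C$ and $\psi\le V\circ\sigma-V$. Consequently, for invariant $\nu$,
$$\int\psi\,d\nu=0\quad\Longrightarrow\quad\psi=V\circ\sigma-V\quad\nu\text{-a.e.} \tag{2.4}$$

## 3. The Poisson model

Put $a(t)=e^tm(t)$. The number of points covering $t$ is Poisson with mean $a(t)$. The probability $q=q_m(s,t)$ depends only on the restriction of $a$ to $[s,t]$, and it increases with $a$. It is unchanged when $a$ and the interval are translated together, because $(u,\zeta)\mapsto(u-b,e^b\zeta)$ preserves the intensity.

**Lemma 3.1.** Suppose $a\le A$, and let $s\le t\le t'$. The following hold, with constants $C$ depending only on $A$.

(a) $C^{-1}e^sm(t)\le q(s,t)\le\min(a(s),a(t))$.

(b) $q(s,t')\asymp q(s,t)\,q(t,t')/a(t)$.

(c) $q_{\lambda m}(s,t)\le C\lambda\,q_m(s,t)$ for $0<\lambda\le1$.

(d) $q_{e^\epsilon m}(s,t)\le q_m(s,t)^{1-\epsilon}e^{C\epsilon(1+t-s)}$ for $0<\epsilon<1$.

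(e) For each $\epsilon\in(0,1)$ there are $\delta,C_\epsilon>0$ such that $a\le\delta$ on $[s,t]$ implies $q(s,t)\le C_\epsilon a(t)e^{-(1-\epsilon)(t-s)}$.

(f) If $t\ge s+2$ and $a(t)\ge1/A$, then with probability at least $C^{-1}q(s,t)$ the points with $u\in[s-1,t-2]$ cover $[s,t]$.

*Proof.* (a) The number of points that cover all of $[s,t]$ is Poisson with mean $e^sm(t)\le A$. For the upper bound, both endpoints must be covered.

(b) Condition on the number $X$ of points covering $t$. These points lie in a product set, so their $u$-coordinates are independent of their $\zeta$-coordinates. Coverage of $[s,t]$ depends only on their $u$-coordinates and on the other points with $u\le t$. Coverage of $[t,t']$ depends only on their $\zeta$-coordinates and on the points with $u>t$.

So the two events are conditionally independent. Let $F_k$ and $G_k$ be their probabilities given $X=k$; then $F_0=G_0=0$. For $k\ge1$ we have $F_1\le F_k\le kF_1$, since only the earliest of the $k$ points matters. Likewise $G_1\le G_k\le kG_1$, since only the lowest matters. As $\mathbb P(X\ge1)\asymp\mathbb EX^2\asymp a(t)$, we get
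$$q(s,t)\asymp a(t)F_1,\qquad q(t,t')\asymp a(t)G_1,\qquad q(s,t')\asymp a(t)F_1G_1 .$$

(c) Replacing $m$ by $\lambda m$ is equivalent to multiplying the intensity by $\lambda$. This multiplies $a$ by $\lambda$ and does not increase $G_1$. Apply the middle formula above.

(d) The number $X$ of points covering some time in $[s,t]$ is Poisson with mean $a(s)+\int_s^ta\le A(1+t-s)$. Multiplying the intensity by $e^\epsilon$ changes the law of these points by a density at most $e^{\epsilon X}$. Hölder's inequality gives $q_{e^\epsilon m}\le q_m^{1-\epsilon}(\mathbb Ee^X)^\epsilon$.

(e) Put $\check q(s,t)=q(s,t)/a(t)\le1$. By (b), $\check q(s,t')\le C\check q(s,t)\check q(t,t')$. If $[s,s+L]$ is covered, its endpoints are covered either by one point or by two distinct points. First moments give $\check q(s,s+L)\le e^{-L}+a(s)$. Choose $L$ with $2C\le e^{\epsilon L}$, take $\delta=e^{-L}$, and cut $[s,t]$ into pieces of length $L$ and a remainder.

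(f) Given that exactly one point covers $s$, it has $u\ge s-1$ with probability $1-e^{-1}$, independently of its height. By the proof of (b), the points with $u\in[s-1,t-2]$ therefore cover $[s,t-2]$ with probability at least $C^{-1}q(s,t-2)\ge C^{-1}q(s,t)$. With probability at least $C^{-1}$ there is a point with $u\in[t-3,t-2]$ and $\zeta<m(t)$, and it covers $[t-2,t]$. Both events are increasing, so the Harris inequality applies. ∎

By (G1) and (a), $q_y(s,t)\ge e^{-Ct}$ for $0\le s\le t$ and $t\ge1$. In this range (d) gives
$$q_{e^\epsilon m_y}(s,t)\le e^{C\epsilon t}q_y(s,t). \tag{3.1}$$

Define $\underline d(c)$ and $\overline d(c)$ like $d(c)$, with the lower and upper limit. Both are nondecreasing. Replacing $c$ by $ce^{\kappa\epsilon}$ replaces $a_y(t)$ by $e^\epsilon a_y(t-\epsilon)$. By (3.1), the new value of $q_y(0,t)$ is at most $e^{C\epsilon t}$ times the old value of $q_y(0,t-\epsilon)$. Hence **$\underline d$ and $\overline d$ are continuous**.

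**Lemma 3.2.** If $a(t)\equiv a$ is constant, then $t^{-1}\log q(0,t)\to-\theta(a)$.

This is the classical busy-period exponent of the $M/M/\infty$ queue; compare [GS].

*Proof.* The limit exists by Lemma 3.1(b) and subadditivity. The number $X_t$ of points covering $t$ is a stationary Markov chain: points arrive at rate $a$ and have independent exponential lifetimes of mean $1$. Let $R=\inf\{t\ge0:X_t=0\}$, so that $q(0,t)=\mathbb P(R>t)$. By the strong Markov property,
$$e^{-a}=\mathbb P(X_t=0)=\mathbb E\big[1_{R\le t}\exp\big(-a(1-e^{-(t-R)})\big)\big].$$
Therefore $q(0,t)=\mathbb E\big[1_{R\le t}\big(\exp(ae^{-(t-R)})-1\big)\big]$. Put
$$\mathcal L(z)=\int_0^\infty e^{zt}q(0,t)\,dt,\qquad G(z)=\sum_{j\ge1}\frac{a^j}{j!\,(j-z)}.$$
For $\operatorname{Re}z<0$ we obtain $\mathcal L=\mathbb E[e^{zR}]\,G=(1+z\mathcal L)G$, that is, $\mathcal L=G/(1-zG)$. The first singularity of this function on $[0,\infty)$ is a pole at $\theta(a)$. By Landau's theorem, the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. So the abscissa is $\theta(a)$. ∎

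## 4. The upper bound

**Proposition 4.1.** Almost surely, $\dim_H\mathcal U_c\le\underline d(c)$ and $\dim_P\mathcal U_c\le\overline d(c)$.

*Proof.* Fix $\epsilon\in(0,1/6)$. Let $H_t(y)$ be the event that for every $s\in[\epsilon t,t]$ there is $n\le e^s$ with $|\xi_n-y|<r(s-\epsilon)$. We claim that for large $t$, uniformly in $y$,
$$\mathbb P(H_t(y))\le e^{C\epsilon t}q_y(0,t-4\epsilon), \tag{4.1}$$
with $C$ independent of $\epsilon$.

*Creating gaps.* Let $K=\lceil t^2\rceil$, and cut the times $n\le e^t$ into consecutive cells of length $2K$. For $0\le b<K$, delete the cells whose index is $b$ modulo $K$. What remains consists of windows $W$ of length at most $2K^2$, separated by gaps of length $2K$. Put $Y_W=\min_{n\in W}|\xi_n^{(K)}-y|$. Let $H^b$ be the event that for each $s\in[\epsilon t,t]$ some window satisfies
$$\min W\le e^s,\qquad Y_W<r(s-3\epsilon).$$

If $H_t(y)$ holds, choose a witness $n$ for each of $s=\epsilon t,\ \epsilon t+\epsilon,\ \epsilon t+2\epsilon,\dots$ up to $t$. There are fewer than $K$ witnesses, so for some $b$ none is deleted. Rounding an arbitrary $s$ down to this grid, and using $\beta^K=o(r(t))$, we see that $H^b$ holds. Thus $H_t(y)\subset\bigcup_bH^b$.

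*Domination.* Fix $b$. By (G3), at the cost of a factor $2$ we may take the $Y_W$ independent. Let $\zeta_W$ be the height of the lowest Poisson point in the strip $\min W-1<e^u\le\max W$. These variables are independent and exponential, with rates $|W|$. For $s\in[\epsilon t,t]$ we have $|W|m_y(s-4\epsilon)\le CK^2e^{-\epsilon t}$, which tends to $0$. So for large $t$,
$$\mathbb P\big(Y_W<r(s-3\epsilon)\big)\le|W|\,m_y(s-4\epsilon)\le\mathbb P\big(\zeta_W<e^\epsilon m_y(s-4\epsilon)\big).$$

Realize $Y_W$ and $\zeta_W$ as nondecreasing functions of one uniform variable, independently for each $W$. Then the event on the left implies the event on the right, simultaneously for all these $s$. Also $\min W\le e^s$ implies $\max W\le e^{s+\epsilon}$. Hence $H^b$ implies that $[\epsilon t+\epsilon,t+\epsilon]$ is covered in the Poisson model for the function $e^\epsilon m_y(\cdot-5\epsilon)$. After translating time,
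$$\mathbb P(H_t(y))\le2K\,q_{e^{6\epsilon}m_y}(\epsilon t-4\epsilon,\ t-4\epsilon).$$
Now (4.1) follows from (3.1), Lemma 3.1(b), and the bound $q_y(0,\epsilon t-4\epsilon)\ge e^{-C\epsilon t}$.

*Covering.* Write $\mathcal U_c=\bigcup_iU_i$, where $U_i$ is defined by imposing the approximation condition for all $N\ge i$. There is $\epsilon'>0$ such that, for large $t$, the event $H_t(y)$ holds for every $y\in[0,1]$ within $\epsilon'r(t)$ of $U_i$. So $U_i$ can be covered by at most $C_\epsilon r(t)^{-1}\mathrm{Leb}\{y:H_t(y)\}$ intervals of length $r(t)$. By (4.1), this quantity has expectation at most
$$C_\epsilon e^{\kappa t+C\epsilon t}\int_0^1q_y(0,t-4\epsilon)\,dy .$$

Apply Markov's inequality and the Borel–Cantelli lemma, first along the integers and then along a sparse sequence realizing the lower limit. Almost surely, the upper and lower box dimensions of $U_i$ are at most $\overline d(c)+C\epsilon$ and $\underline d(c)+C\epsilon$, respectively. Let $\epsilon\to0$ and take the union over $i$. ∎

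## 5. A lower bound

**Proposition 5.1.** Let $\nu$ be ergodic, with $h=h(\nu)>0$ and $\chi=\chi(\nu)$. Let $w$ be a word and $\vartheta\ge0$. Suppose that for all $z$ in a set $Z$ of positive $\nu$-measure, the point $y=\pi(wz)$ satisfies
$$\inf_{t\ge0}a_y(t)>0,\qquad\liminf_{t\to\infty}t^{-1}\log q_y(0,t)\ge-\vartheta .$$
Then for each $c'>c$, almost surely $\dim_H\mathcal U_{c'}\ge h/\chi-\alpha\vartheta$.

*Proof.* Fix $0<\gamma<h/\chi-\alpha\vartheta$; if there is no such $\gamma$, there is nothing to prove. Choose $\epsilon$, the reciprocal of an integer, so small that $ce^{2\kappa\epsilon}<c'$, $\epsilon\log Q<h-\epsilon$, and
$$\vartheta+2\epsilon+\kappa\gamma<\kappa(h-\epsilon)(1-\epsilon)^2/\chi. \tag{5.1}$$

**Step 1: a set of targets.** Push $\nu|_Z$ forward by $z\mapsto\pi(wz)$. Restrict this measure to a suitable compact set $Y$ of positive measure, consisting of points with unique codes, and normalize it. We obtain a probability $\eta$ on $Y$ for which the following hold uniformly in $y\in Y$.

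1. For $t\ge0$, $a_y(t)\ge C^{-1}$ and $q_y(0,t)\ge C^{-1}e^{-(\vartheta+\epsilon)t}$.
2. For every word $v$, $\eta(I_v)\le Ce^{-(h-\epsilon)|v|}$.
3. For large $t$, $\overline B(y,r(t))\subset I_{y|n(t)}$, where $n(t)=\lfloor(1-\epsilon)\kappa t/\chi\rfloor$.
4. For large $n$, the word $y|n$ has no period in $[1,\epsilon n]$.

To see this, it suffices to have each property almost everywhere with constants depending on the point. Property 1 is the hypothesis. Property 2 comes from the Shannon–McMillan–Breiman theorem, and Property 3 from Lemma 2.1. Property 4 follows from Property 2 and Borel–Cantelli, since at most $nQ^{\epsilon n}$ words of length $n$ have such a period. In the rest of this proof, constants may depend on $Y$ and $\epsilon$.

**Step 2: block events.** Let $L$ be a large integer, and put
$$W_j=\{n:\ jL-1\le\log n\le(j+1)L-2\}.$$
Let $E_j(y)$ be the event that for every $s\in\epsilon\mathbb Z\cap[jL,(j+1)L]$ there is $n\in W_j$ with
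$$n\le e^s,\qquad|\xi_n^{(j^2)}-y|\le r(s).$$
Let $p_j(y)$ be the probability, in the Poisson model for $m_y$, that the same grid times are covered by points with $u\in[jL-1,(j+1)L-2]$.

By Lemma 3.1(f), $p_j(y)\ge C^{-1}q_y(jL,(j+1)L)$. Lemma 3.1(b) then gives
$$\prod_{j=j_0}^ip_j(y)\ge C_0^{-i}q_y(0,(i+1)L)\qquad(1\le j_0\le i),$$
with $C_0$ independent of $L$. Fix $L\ge2$ with $C_0\le e^{\epsilon L}$, and from now on let constants depend on $L$. By Property 1 and Lemma 3.1(a),
$$p_j(y)\ge C^{-1},\qquad\prod_{j=j_0}^ip_j(y)\ge C^{-1}e^{-(\vartheta+2\epsilon)iL}. \tag{5.2}$$

**Step 3: correlations.** Put $n_j=n(jL)$. Call $y,y'\in Y$ *linked at level $j$* if, for some $0\le k\le\epsilon n_j$, deleting the first $k$ letters from one of the words $y|n_j$, $y'|n_j$ leaves a prefix of the other. By Property 2,
$$(\eta\times\eta)\{\text{pairs linked at level }j\}\le Cj\,e^{-(h-\epsilon)(1-\epsilon)n_j}. \tag{5.3}$$
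We claim that, uniformly for large $j$,
$$\begin{aligned}\mathbb P(E_j(y))&=(1+O(j^{-2}))\,p_j(y),\\ \mathbb P(E_j(y)\cap E_j(y'))&=(1+O(j^{-2}))\,p_j(y)p_j(y')\quad\text{if $y,y'$ are not linked at level $j$.}\end{aligned} \tag{5.4}$$

We prove the second statement; the first is the same argument with one ball. By (5.2), an additive error $O(j^{-2})$ suffices. Put $N=\lfloor e^{(j+1)L}\rfloor$. Since balls of radius $r$ have measure at most $A_2r^\alpha$, replacing $\xi_n^{(j^2)}$ by $\xi_n$ changes the probability by $O(N\beta^{\alpha j^2})$.

Apply inclusion–exclusion over the grid times for $y$ and for $y'$. This expresses the probability as a signed sum of boundedly many terms $\mathbb P(\xi_n\notin B_n\ \forall n\le N)$. Each $B_n$ is a union of at most one ball about $y$ and at most one about $y'$, and it lies in
$$B=\overline B(y,r(jL))\cup\overline B(y',r(jL))\subset I_{y|n_j}\cup I_{y'|n_j}.$$
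By (2.3), $N\mu(B)\le C$. Moreover,
$$\mathbb P(\xi_1\in B,\ \xi_{1+k}\in B)\le C\beta^{\epsilon n_j}\mu(B)\qquad(k\ge1).$$
In the independent model this is immediate. In the orbit model the left side vanishes for $k\le\epsilon n_j$, by Property 4 and the absence of a link. For larger $k$ use (G3), noting that $B$ lies in two cylinders of depth $\lfloor\epsilon n_j\rfloor$.

By Lemma 2.3, each term equals $e^{-\sum\mu(B_n)}+O(j^{-2})$. The balls about $y$ and $y'$ overlap in a null set, so $\sum\mu(B_n)$ splits into a sum for $y$ and a sum for $y'$. Up to $O(e^{-jL})$, each sum is the intensity of the corresponding region in the Poisson model. Summing the inclusion–exclusion terms gives (5.4).

**Step 4: energy.** Choose $j_0$ large. The gaps between the sets $W_j$ grow exponentially. So by (G3), the joint law of the vectors $(\xi_n^{(j^2)})_{n\in W_j}$, $j\ge j_0$, is within a factor $2$ of the product law. Define random measures
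$$d\eta_J(y)=\prod_{j=j_0}^J\frac{1_{E_j(y)}}{p_j(y)}\,d\eta(y).$$
By (5.4), $\mathbb E\,\eta_J(Y)\ge C^{-1}$ for all $J$.

By (5.3), almost every pair $(y,y')$ is linked at only finitely many levels. Let $i$ be the last such level, with $i=j_0-1$ if there is none from $j_0$ on. For $j\le i$, bound $\mathbb P(E_j(y)\cap E_j(y'))$ by $\mathbb P(E_j(y))$. For $j>i$, use (5.4). With (5.2) this gives
$$\mathbb E\prod_{j=j_0}^J\frac{1_{E_j(y)}1_{E_j(y')}}{p_j(y)p_j(y')}\le Ce^{(\vartheta+2\epsilon)iL}.$$
Since $y|n_{i+1}\ne y'|n_{i+1}$, Property 3 gives $|y-y'|\ge r((i+1)L)$. Therefore, by (5.3) and (5.1),
$$\sup_J\mathbb E\iint\frac{d\eta_J(y)\,d\eta_J(y')}{|y-y'|^\gamma}\le C+C\sum_ii\,e^{(\vartheta+2\epsilon+\kappa\gamma)iL-(h-\epsilon)(1-\epsilon)n_i}<\infty .$$
This also bounds $\mathbb E\,\eta_J(Y)^2$.

By the Paley–Zygmund and Markov inequalities there is $M$ with the following property. With probability bounded below uniformly in $J$, the measure $\eta_J$ has mass at least $1/M$ and $\gamma$-energy at most $M$. With positive probability this happens for infinitely many $J$. A weak limit is then a nonzero measure of finite $\gamma$-energy, carried by the compact set
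$$Y_\infty=\{y\in Y:\ E_j(y)\text{ holds for all }j\ge j_0\}.$$
So $\dim_HY_\infty\ge\gamma$ on an event of positive probability.

Rounding $\log N$ down to $\epsilon\mathbb Z$ shows that $Y_\infty\subset\mathcal U_{c''}$, where $c''=ce^{2\kappa\epsilon}<c'$. By ergodicity, almost surely some shift of $(\xi_n)$ lies in the event just found. The set $\mathcal U_{c''}$ of a shifted sequence is contained in the set $\mathcal U_{c'}$ of the original sequence. Hence $\dim_H\mathcal U_{c'}\ge\gamma$ almost surely. ∎

## 6. Matching the bounds

For a word $v$ define
$$F(v)=\sup\Big\{\log\frac{q_y(\tau(w),\tau(wv))}{a_y(\tau(w))}:\ wv\text{ admissible},\ y\in I_{wv}\Big\}.$$
By Lemma 3.1(a) and (b),
$$-C(1+|v|)\le F(v)\le0,\qquad F(vv')\le F(v)+F(v')+C.$$
So the pressure
$$P_c(\gamma)=\lim_{n\to\infty}\frac1n\log\sum_{|v|=n}|I_v|^\gamma e^{F(v)} \tag{6.1}$$
exists. It is continuous and strictly decreasing, and has a unique zero $\gamma_c$.

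We first show that
$$\overline d(c)\le\gamma_c. \tag{6.2}$$
If $\gamma>\gamma_c$, the sum of $|I_v|^\gamma e^{F(v)}$ over all words is finite. Cover $[0,1]$ by cylinders with $t-C\le\tau(v)\le t$. Taking $w$ empty shows that $q_y(0,t)\le Ce^{F(v)}$ on each of them. Thus $\int q_y(0,t)\,dy\le C_\gamma e^{-(1-\gamma)\kappa t}$, which gives (6.2).

We use the subadditive variational principle [CFH]. It states that the pressure of a subadditive sequence $(f_n)$ of continuous functions is the supremum of $h(\nu)+\lim n^{-1}\int f_n\,d\nu$ over invariant $\nu$. On a subshift this functional is affine and upper semicontinuous, so an ergodic measure attains the supremum. Applied to $f_n(z)=F(z|n)+C-\gamma_cS_n\ell(z)$, it gives an ergodic $\nu$ with
$$h(\nu)+F_*=\gamma_c\,\chi(\nu),\qquad F_*=\lim_n\frac1n\int F(z|n)\,d\nu\le0. \tag{6.3}$$
By Kingman's theorem, $F(z|n)/n\to F_*$ for $\nu$-a.e. $z$. Fix this $\nu$, and write $\chi=\chi(\nu)$.

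**Lemma 6.1.** If $\gamma_c>0$, then $h(\nu)>0$ and $\int\psi\,d\nu=0$.

*Proof.* The first claim follows from (6.3), so $\nu$ is non-atomic. Suppose that $\int\psi\,d\nu<0$, and fix a $\nu$-typical $z$. For any $w$ and any $y\in I_{w(z|n)}$, put $t_k=\tau(w(z|k))$ and $\Psi=S_{|w|}\psi(wz)\le C$. By (2.2), (2.3) and Lemma 2.1, uniformly in $w$, $y$ and $n\ge k$,
$$a_y(t_0)\ge C^{-1}e^\Psi,\qquad a_y(t_k)\le e^{\Psi+k\int\psi\,d\nu+o(k)},\qquad t_k-t_0=\alpha\chi k+o(k).$$

Given $\epsilon$, take $\delta$ from Lemma 3.1(e). There is $k_0$, independent of $w,y,n$, such that $a_y\le\delta$ on $[t_{k_0},t_n]$. Hence
$$\frac{q_y(t_0,t_n)}{a_y(t_0)}\le C_\epsilon\frac{a_y(t_n)}{a_y(t_0)}\,e^{-(1-\epsilon)(t_n-t_{k_0})}.$$
Take the supremum over $w$ and $y$, then let $n\to\infty$ and $\epsilon\to0$. With (G4) we obtain
$$F_*\le\int\psi\,d\nu-\alpha\chi=\int\varphi\,d\nu\le-h(\nu).$$
This contradicts (6.3). ∎

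The next lemma shows that changing the prefix $w$ essentially multiplies $a_y$ by a constant.

**Lemma 6.2.** For $\epsilon,\delta\in(0,1)$, the following holds for every sufficiently large $b$. Suppose that $\Delta(z)\ge\delta$, $v=z|n$, $y\in I_{wv}$ and $y'\in I_{w'v}$. Put $t_w=\alpha S_{|w|}\ell(wz)$ and $\Psi_w=S_{|w|}\psi(wz)$, and likewise for $w'$. Then for $b\le t\le\tau(v)-b$,
$$a_{y'}(t_{w'}+t)\le e^{\Psi_{w'}-\Psi_w+2\epsilon}\,a_y(t_w+t-\epsilon).$$

*Proof.* Put $p=\pi z$, so that $r(t_w+t)=|g_w'(p)|\,r(t)$. Let $b-1\le t\le\tau(v)-b$. For large $b$, the ball $B(p,r(t-1))$ lies in one partition interval. By (G2), $\log|g_w'|$ and $\log J_w$ oscillate arbitrarily little on it, uniformly in $w$. Also $|y-g_wp|\le|I_{wv}|\le Ce^{-\kappa b}r(t_w+t)$. Hence, for large $b$,
$$g_wB\big(p,r(t+\epsilon/2)\big)\subset B\big(y,r(t_w+t)\big)\subset g_wB\big(p,r(t-\epsilon/2)\big).$$
Taking measures gives
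$$e^{\Psi_w-\epsilon}a_p(t+\epsilon/2)\le a_y(t_w+t)\le e^{\Psi_w+\epsilon}a_p(t-\epsilon/2).$$
Use the upper bound for $(w',y')$ at $t$, and the lower bound for $(w,y)$ at $t-\epsilon$. ∎

We now show that a single prefix is nearly optimal in the definition of $F$ at most later scales.

**Lemma 6.3.** Suppose $\gamma_c>0$, and let $0<\epsilon<1/3$. The hypothesis of Proposition 5.1 holds for $\nu$, for some word, and for $\vartheta=-F_*/(\alpha\chi)+C\epsilon$, with $C$ independent of $\epsilon$.

*Proof.* There are countably many words. So there is a word $w_0$ such that $S_{|w_0|}\psi(w_0z)\ge V(z)-\epsilon$ on a set $Z$ of positive measure. Take a typical $z\in Z$, and put $y=\pi(w_0z)$, $w_j=w_0(z|j)$ and $\tau_j=\tau(w_j)$. By Lemma 6.1 and (2.4),
$$S_{|w_j|}\psi(w_0z)\ge V(\sigma^jz)-\epsilon\ge-\epsilon\qquad(j\ge0). \tag{6.4}$$
By (2.3), $a_y\asymp1$ on $[\tau_0,\infty)$, with constants independent of $\epsilon$. In particular $\inf_{t\ge0}a_y(t)>0$, and Lemma 3.1(a) gives
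$$q_y(s,t)\ge C^{-1}e^{-(t-s)}\qquad(\tau_0\le s\le t). \tag{6.5}$$

Choose $\delta$ with $\nu(\Delta<\delta)<\epsilon$. Then choose a large $b$ as in Lemma 6.2, and then $n$ much larger than $b$.

Suppose that $\Delta(\sigma^jz)\ge\delta$, and put $v=(\sigma^jz)|n$. Apply Lemma 6.2 at $\sigma^jz$, with $w=w_j$ and with arbitrary $w'$ and $y'\in I_{w'v}$. By (6.4) and the definition of $V$, the number $\lambda=e^{\Psi_{w'}-\Psi_w-\epsilon}$ satisfies
$$\lambda\le1,\qquad\lambda\le e^{\Psi_{w'}}\le Ca_{y'}(\tau(w')).$$

Let $J=[b,\tau(v)-b]$. The interval $t_{w'}+J$ lies in $[\tau(w'),\tau(w'v)]$. The interval $J'=t_w-\epsilon+J$ lies in $[\tau_j,\tau_{j+n}]$ and omits a length $O(b)$ of it. Using Lemma 6.2, then parts (c), (d) and (b) of Lemma 3.1 together with (6.5), we get
$$\begin{aligned}q_{y'}(\tau(w'),\tau(w'v))&\le q_{\lambda e^{3\epsilon}m_y}(J')\le C\lambda\,q_{e^{3\epsilon}m_y}(J')\\&\le C\lambda e^{C\epsilon n}q_y(J')\le C_b\lambda e^{C\epsilon n}q_y(\tau_j,\tau_{j+n}).\end{aligned}$$
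Divide by $a_{y'}(\tau(w'))$ and take the supremum over $w'$ and $y'$. For the indices with $\Delta(\sigma^jz)<\delta$, use (6.5) and $F\le0$ instead. If $n$ is large enough, we obtain for every $j\ge0$
$$\log q_y(\tau_j,\tau_{j+n})\ge F\big((\sigma^jz)|n\big)-C\epsilon n-Cn\,1_{\{\Delta(\sigma^jz)<\delta\}}.$$

For each residue class modulo $n$, split $[0,\tau_N]$ at the times $\tau_j$ with $j$ in that class, and apply Lemma 3.1(b). Averaging over the classes gives
$$\log q_y(0,\tau_N)\ge\frac1n\sum_{j=0}^{N-n}\big(\log q_y(\tau_j,\tau_{j+n})-C\big)-O(1)\qquad(N\to\infty).$$
By Birkhoff's theorem, for large $n$,
$$\liminf_{N\to\infty}\frac1N\log q_y(0,\tau_N)\ge\frac1n\int F(z|n)\,d\nu-C\epsilon-\frac Cn\ge F_*-C\epsilon .$$
Since $\tau_N/N\to\alpha\chi$ and $q_y(0,\cdot)$ is monotone, the lemma follows. ∎

### Proof of Theorem A

(1) Let $c'>c$. If $\gamma_c>0$, then Lemma 6.3, Proposition 5.1 and (6.3) give, almost surely,
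$$\dim_H\mathcal U_{c'}\ge(h(\nu)+F_*)/\chi=\gamma_c .$$
If $\gamma_c\le0$, the inequality $\dim_H\mathcal U_{c'}\ge\gamma_c$ is trivial. With (6.2) and Proposition 4.1, almost surely
$$\underline d(c)\le\overline d(c)\le\gamma_c\le\dim_H\mathcal U_{c'}\le\underline d(c').$$
Letting $c'\downarrow c$ and using continuity gives $\underline d(c)=\overline d(c)=\gamma_c$. Letting instead $c\uparrow c'$ along a sequence gives $\dim_H\mathcal U_{c'}=d(c')$. Proposition 4.1 then gives the packing dimension.

(2) Continuity and monotonicity were proved in Section 3.

For the upper bound, suppose $d(c)>0$. Lemmas 6.1 and 2.2 give $h(\nu)/\chi\le D(\alpha)$. By (2.3) and Lemma 3.2, every $y$ satisfies $\limsup t^{-1}\log q_y(0,t)\le-\theta(A_2c^\alpha)$. So Lemma 6.3 gives $F_*/\chi\le-\alpha\theta(A_2c^\alpha)$. Now use (6.3).

For the lower bound, suppose $D(\alpha)>0$, and let $\nu_-$ attain the maximum in Lemma 2.2 at $\alpha_-$. By (2.4), for $\nu_-$-a.e. $z$ we have $S_n\psi(z)\ge-\sup V$ for all $n$. By (2.2), there is $A_1>0$ such that these $z$ satisfy $\mu(B(\pi z,r))\ge A_1r^\alpha$ for all $r\le1$. So $a_{\pi z}(t)\ge A_1c^\alpha$ for large $t$. By Lemmas 3.1(b) and 3.2, Proposition 5.1 applies with the empty word and $\vartheta=\theta(A_1c^\alpha)$. Continuity of $d$ gives the bound.

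(3) Since $\theta(0+)=1$, by (2) it suffices to show that $D(\alpha)<\alpha$. Otherwise $h(\nu_-)\ge\alpha\chi(\nu_-)=-\int\varphi\,d\nu_-$, so $\nu_-=\mu$ by (G4). Then (2.4) and (2.2) give $\mu(I_w)\asymp|I_w|^\alpha$ for all $w$. Summing over words of length $n$ forces $\alpha=1$, so $\mu$ is absolutely continuous. ∎

### Proof of Theorem B

Here $\alpha=1$, and $\rho$ is continuous on each open partition interval. Put $a=2c\|\rho\|_\infty$. Then $a_y(t)\le a$ for all $y$ and $t$, so Lemma 3.2 gives $d(c)\le1-\theta(a)$.

For each $0<a'<a$ there are an interval of points $y$ and a time $t_0$ such that $a_y(t)\ge a'$ for all these $y$ and all $t\ge t_0$. Lemmas 3.1(b) and 3.2 give $d(c)\ge1-\theta(a')$. Let $a'\uparrow a$ and apply Theorem A. ∎

## 7. Proof of Theorem C

Now $\kappa>0$ is arbitrary, and we work in the orbit model.

**Lemma 7.1.** Let $J\subset[0,1]$ be a point or a closed interval. Suppose there are $y_k\in J$, $r_k\to0$ and $M<\infty$ with $\mu(B(y_k,r_k))\le Mr_k^{1/\kappa}$. Then almost surely
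$$G_J(x):=\limsup_{N\to\infty}N^\kappa\sup_{y\in J}\min_{1\le n\le N}|T^nx-y|=\infty .$$

*Proof.* We have $G_J(Tx)\ge G_J(x)$, so $G_J$ is almost surely constant by ergodicity. Given $b>0$, put $N_k=\lceil(b/r_k)^{1/\kappa}\rceil$. Then $N_k\mu(B(y_k,r_k))$ is bounded. By the lower bound in Lemma 2.3, the first $N_k$ orbit points avoid $B(y_k,r_k)$ with probability bounded away from $0$ for large $k$. With positive probability this happens for infinitely many $k$, and then $G_J\ge b$. So the constant is at least $b$, for every $b$. ∎

Let $\nu$ be ergodic and non-atomic with $\alpha(\nu)=1/\kappa$. We claim that
$$\nu\big(\pi^{-1}\mathcal B_c^\kappa\big)=1\quad\text{almost surely}. \tag{7.1}$$

We use Atkinson's theorem [A]: if $g$ is integrable with $\int g\,d\nu=0$ and $E$ is measurable, then for a.e. $z\in E$ there are infinitely many $n$ with $\sigma^nz\in E$ and $|S_ng(z)|\le1$.

Apply it to $g=\varphi+\ell/\kappa$ and $E=\{\Delta\ge\delta\}$. For those $n$, (2.1) and (G1) give
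$$\mu\big(B(\pi z,C^{-1}\delta|I_{z|n}|)\big)\le\mu(I_{z|n})\le C|I_{z|n}|^{1/\kappa}.$$
Letting $\delta\downarrow0$, we see that Lemma 7.1 applies to $J=\{\pi z\}$ for $\nu$-a.e. $z$. Fubini's theorem gives (7.1).

For $1/\kappa=\alpha_{\max}$, apply (7.1) to the absolutely continuous invariant measure, which is equivalent to Lebesgue measure. This proves (1).

Now let $1/\kappa=\alpha_+$. If $D(\alpha_+)>0$, apply (7.1) to the measure from Lemma 2.2. This gives $\dim_H\mathcal B_c^\kappa\ge D(\alpha_+)$.

If $\alpha_-=\alpha_+$, then $D(\alpha_+)=1$ and the reverse inequality is trivial. Otherwise, $\mathcal B_c^\kappa\subset\mathcal B_1^{1/s}$ for every $s\in(\alpha_{\max},\alpha_+)$. The theorem of He and Liao bounds the dimension by $D(s)$, which tends to $D(\alpha_+)$ by Lemma 2.2.

It remains to prove residuality. Some invariant measure gives $\varphi+\alpha_+\ell$ integral zero, so for each $n$ some $z$ satisfies $S_n(\varphi+\alpha_+\ell)(z)\le0$. By primitivity, any fixed word $w$ can be joined to $z|n$ by a word of bounded length. By (G1), $I_w$ therefore contains arbitrarily short cylinders $I$ with $\mu(I)\le C_w|I|^{\alpha_+}$.

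By Lemma 7.1, almost surely $G_{I_w}=\infty$ for all $w$. Each of the open sets
$$\bigcup_{N\ge i}\Big\{y:\ \min_{1\le n\le N}|T^nx-y|>cN^{-\kappa}\Big\},\qquad i\ge1,$$
then meets every cylinder, and so is dense. Their intersection lies in $\mathcal B_c^\kappa$. ∎
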